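\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Poch}{\mathrm{Poch}}
\newcommand{\bk}{\mathbf{k}}

\title{Riemann-Roch for Frobenius quotients from Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
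We give a short proof of the Riemann-Roch theorem of Dupraz, Gross and Monin: the Chern character identifies the Frobenius quotients $\Q K_f$ and $\Q A_g$ exactly when $f=\td\cdot g$ for a unit $\td$. The proof consists of the two Taylor expansions of $g(x+u)$. Expanding in $u$ gives the Chern character, and expanding in $x$ gives a formula for the Todd class. Exchanging $f$ and $g$ gives its inverse. Neither the Frobenius pairing nor a dimension count is needed. We also recover the Chern classes, the $\lambda$-operations and the dualizing class from closed formulas, and deduce the criterion for exceptional isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The idea of describing a ring by the differential equations that a polynomial satisfies goes back to Macaulay's inverse systems \cite{Mac16}. Pukhlikov and Khovanskii \cite{PK93} brought it into intersection theory by recovering the cohomology of a smooth projective toric variety from its volume polynomial, and Kaveh \cite{Kav11} extended their description to flag varieties. Monin and Smirnov \cite{MS26} found the counterpart for $K$-theory, in which shifts replace derivatives and lattice point counts replace volumes. In geometry the two sides are linked by the Hirzebruch-Riemann-Roch theorem \cite{Hir56}. Dupraz, Gross and Monin \cite{DGM26} determined when such a link exists for an arbitrary pair of polynomials.

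Let $\Lambda\cong\Z^n$ be a lattice. The shifts $(T^uh)(x)=h(x+u)$, for $u\in\Lambda$, span the group ring $\Sh(\Lambda)$, and the directional derivatives $\partial_u$ generate the ring $\Diff(\Lambda)=\Z[\partial_1,\dots,\partial_n]$. A function $f\colon\Lambda\to\Q$ and a polynomial $g$ on $\Lambda$ determine the \emph{Frobenius quotients}
\[
K_f=\Sh(\Lambda)/\{E\mid E\cdot f=0\},\qquad A_g=\Diff(\Lambda)/\{D\mid D\cdot g=0\},
\]
together with the functionals $\chi_f(E)=(E\cdot f)(0)$ and $\deg_g(D)=(D\cdot g)(0)$. Each $\partial_u$ is nilpotent in $A_g$, so there is a homomorphism of $\Q$-algebras, the \emph{Chern character},
\[
\ch\colon\Sh_\Q(\Lambda)\to\Q A_g,\qquad T^u\mapsto\exp(\partial_u).
\]
Our aim is a simpler proof of the main result of \cite{DGM26}. We state it without assuming that $f$ is a polynomial or that $g$ is homogeneous.

\begin{theorem}[{\cite[Theorems 1.1 and 3.9]{DGM26}}]\label{thm:main}
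For a function $f\colon\Lambda\to\Q$ and a polynomial $g$ on $\Lambda$, the following three conditions are equivalent.
\begin{enumerate}
\item The Chern character descends to an isomorphism $\Q K_f\to\Q A_g$.
\item Some unit $\td\in\Q A_g^\times$ satisfies $f=\td\cdot g$.
\item Some unit $\td\in\Q A_g^\times$ satisfies $\chi_f(E)=\deg_g(\td\cdot\ch(E))$ for all $E\in\Sh_\Q(\Lambda)$.
\end{enumerate}
When they hold, the equations in (2) and (3) have the same unique solution in $\Q A_g$, the \emph{Todd class}, and by (1) the equation in (3) is an identity on $\Q K_f$.
\end{theorem}

The proof also says what the Todd class is. If $\ell$ is any linear functional on polynomials with $\ell(T^ug)=f(u)$ for all $u\in\Lambda$, then $\td$ is its moment generating series:
\begin{equation}\label{eq:todd}
\td=\sum_{\bk\in\N^n}\frac{\ell(x^\bk)}{\bk!}\,\partial^\bk .
\end{equation}

In \cite{DGM26}, Theorem~\ref{thm:main} is deduced from a general criterion \cite[Theorem 2.21]{DGM26} that rests on Frobenius duality. One shows that the pairing on $\Q A_g$ is non-degenerate, hence perfect by finite dimensionality, and obtains $\td$ as the dual of a functional. A separate argument shows that $\td$ is not a zero-divisor, and so is a unit of this Artinian ring. The converse appeals to the pairing again. Another route is to quote the consequence of Macaulay duality that the dual generator of a local Artinian Gorenstein algebra is unique up to a unit (see \cite[\S2.3]{Jel15} or \cite[Lemma 3.5]{IMM18}), but this leaves the work to the quoted theorem.

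From \cite[Lemmas 3.7 and 3.8]{DGM26} we keep the two observations $T^u=\exp(\partial_u)$ and $\partial_u=\log T^u$. Everything else is replaced by one computation, Lemma~\ref{lem:division}, which applied to $(f,g)$ produces $\td$ and applied to $(g,f)$ produces $\td^{-1}$. The statement of that lemma is a classical case of Macaulay duality; compare \cite[Proposition 3.10]{DGM26} and \cite[Theorem 1]{Sau16}. We prove it directly, by the passage from linear functionals to shift-invariant operators that underlies the umbral calculus of Roman and Rota \cite{RR78}. The same device gives the general criterion as well (Theorem~\ref{thm:general}).

Following \cite{DGM26}, we write $f\sim g$ if the conditions of Theorem~\ref{thm:main} hold. If moreover $g$ is homogeneous, say of degree $d$, then $(K_f,A_g)$ is called a \emph{Riemann-Roch pair}. The next two theorems describe the structure of such a pair. We obtain them from the classical expressions for characteristic classes in terms of power sums \cite{Hir56,FL85}.

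\begin{theorem}[{\cite[Theorem 1.2]{DGM26}}]\label{thm:operators}
For a Riemann-Roch pair, the rules
\[
c(T^u)=1+\partial_u,\quad \Td(T^u)=\frac{\partial_u}{1-\exp(-\partial_u)},\quad \det(T^u)=T^u,\quad \lambda(T^u)=1+T^ut
\]
define homomorphisms from the additive group of $K_f$ to $A_g^\times$, $\Q A_g^\times$, $K_f^1$ and $K_f\llbracket t\rrbracket^\times$, respectively. The last one makes $K_f$ a $\lambda$-ring.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{DGM26}}]\label{thm:serre}
For a Riemann-Roch pair, the rule $(T^u)^\vee=T^{-u}$ defines an involution of the ring $K_f$. Exactly one $\omega\in\Q K_f$ satisfies
\[
\chi_f(\xi)=(-1)^d\chi_f(\omega\cdot\xi^\vee)\qquad\text{for all }\xi\in\Q K_f,
\]
and $\omega=\det(\Omega)$ whenever $\Omega\in K_f$ has $\Td(\Omega^\vee)=\td$.
\end{theorem}

Finally, fix a basis $e_1,\dots,e_n$ of $\Lambda$. Let $\Poch^\downarrow$ be the linear map on polynomials that replaces each factor $x_i^k$ of a monomial by $x_i(x_i-1)\cdots(x_i-k+1)$, and define $\Poch^\uparrow$ in the same way using $x_i(x_i+1)\cdots(x_i+k-1)$.

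\begin{theorem}[{\cite[Theorem 1.4]{DGM26}}]\label{thm:exceptional}
We have $f\sim\Poch^\downarrow(g)$ exactly when $T^{e_i}\mapsto1+\partial_i$ induces an isomorphism $K_f\cong A_g$. The same holds for $\Poch^\uparrow$ and $T^{e_i}\mapsto(1-\partial_i)^{-1}$.
\end{theorem}

Section~\ref{sec:taylor} contains the whole proof of Theorem~\ref{thm:main}, followed by the general criterion. In Section~\ref{sec:pairs} we derive Theorems~\ref{thm:operators}--\ref{thm:exceptional}, and in Section~\ref{sec:examples} we evaluate \eqref{eq:todd} in two geometric cases.

\subsection*{Notation}
Our symbols follow those of \cite{DGM26}.
\begin{center}
\begin{tabular}{r|l}
$\Q R$ & $\Q\otimes_\Z R$ for a ring $R$\\
$\Sh_\Q$, $\Diff_\Q$ & operators with rational coefficients\\
$P(\Lambda)$ & the polynomials $\Q[x_1,\dots,x_n]$, viewed as functions on $\Lambda$\\
$\Ann(f)$ & the annihilator of $f$ in $\Sh_\Q$\\
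$K_f^1$ & the group of classes of the $T^u$ in $K_f^\times$\\
$x^\bk$, $\partial^\bk$, $\bk!$ & $\prod_ix_i^{k_i}$, $\prod_i\partial_i^{k_i}$, $\prod_ik_i!$ for $\bk\in\N^n$
\end{tabular}
\end{center}

\section{Frobenius quotients and Taylor's formula}\label{sec:taylor}

In this section we prove the Riemann-Roch theorem starting from the definitions. Clearing denominators shows that $\Q K_f=\Sh_\Q(\Lambda)/\Ann(f)$, that $\Q A_g$ is the quotient of $\Diff_\Q(\Lambda)$ by the operators killing $g$, and that these rings contain $K_f$ and $A_g$. We allow differential operators to be power series in $\partial_1,\dots,\partial_n$, since only finitely many terms act non-trivially on a given polynomial. Such operators commute with each other and with shifts. Each has a class in $\Q A_g$, and two have the same class if and only if they agree on $g$.

\subsection{Linear functionals}
For $h\in P(\Lambda)$, Taylor's formula can be written in two ways:
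\begin{equation}\label{eq:taylor}
h(x+u)=\sum_{\bk\in\N^n}\frac{u^\bk}{\bk!}(\partial^\bk h)(x)=\sum_{\bk\in\N^n}\frac{x^\bk}{\bk!}(\partial^\bk h)(u).
\end{equation}
Both sums are finite. The first says that $T^uh=\exp(\partial_u)\cdot h$. Applying a linear functional $\ell\colon P(\Lambda)\to\Q$ to the second, with $u$ fixed, gives
\begin{equation}\label{eq:moments}
\ell(T^uh)=(D_\ell\cdot h)(u),\qquad\text{where }D_\ell:=\sum_{\bk\in\N^n}\frac{\ell(x^\bk)}{\bk!}\,\partial^\bk .
\end{equation}

\begin{lemma}\label{lem:division}
Let $f$ be a function and $g$ a polynomial on $\Lambda$. If $\Ann(g)\subseteq\Ann(f)$, then $f=D\cdot g$ for some differential operator $D$.
\end{lemma}

\begin{proof}
By hypothesis, $E\cdot g\mapsto(E\cdot f)(0)$ is a well-defined linear functional on the subspace $\Sh_\Q(\Lambda)\cdot g$ of $P(\Lambda)$. Extend it to a linear functional $\ell$ on $P(\Lambda)$. Then $f(u)=\ell(T^ug)=(D_\ell\cdot g)(u)$ for all $u\in\Lambda$, by \eqref{eq:moments}.
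\end{proof}

\subsection{The Chern character}
We now apply the lemma in both directions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\ch$ is onto, because $\partial_u=\log(\exp(\partial_u))$ is a polynomial in the nilpotent element $\ch(T^u-1)$. Its kernel is $\Ann(g)$, because $\ch(E)\cdot g=E\cdot g$ by \eqref{eq:taylor}. So (1) says that $\Ann(f)=\Ann(g)$.

$(1)\Rightarrow(2)$. Lemma~\ref{lem:division} gives $f=D\cdot g$. In particular $f$ is a polynomial, so the lemma also gives $g=D'\cdot f$. Hence $D'D\cdot g=g$, that is, $D'D=1$ in $\Q A_g$.

$(2)\Rightarrow(1)$. Let $D$ and $D'$ represent $\td$ and $\td^{-1}$, so that $f=D\cdot g$ and $g=D'\cdot f$. A shift operator commutes with $D$ and $D'$, so it kills $f$ if and only if it kills $g$.

$(2)\Leftrightarrow(3)$. The equation in (3) is linear in $E$, and for $E=T^u$ it reads $f(u)=(\td\cdot g)(u)$. Thus the equations in (2) and (3) have the same solutions in $\Q A_g$. There is at most one, since a class is determined by its action on $g$.
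\end{proof}

Formula \eqref{eq:todd} follows from \eqref{eq:moments} and this uniqueness.

\subsection{General isomorphisms and their Todd classes}
The definitions of $\Sh$, $K_f$ and $\chi_f$ make sense for a function on any commutative monoid $\Sigma$. The construction of the Todd class carries over to this setting.

\begin{theorem}[{\cite[Theorem 2.21]{DGM26}}]\label{thm:general}
Let $f\colon\Sigma\to\Q$ be a function, $g$ a polynomial on a lattice $\Gamma$, and $\varphi\colon\Sh_\Q(\Sigma)\to\Q A_g$ a surjective homomorphism of $\Q$-algebras. For $\varphi$ to induce an isomorphism $\Q K_f\cong\Q A_g$, it is necessary and sufficient that some unit $\td\in\Q A_g^\times$ satisfy
\begin{equation}\label{eq:hrr}
\chi_f(E)=\deg_g(\td\cdot\varphi(E))\qquad\text{for all }E\in\Sh_\Q(\Sigma).
\end{equation}
\end{theorem}

\begin{proof}
If $g=0$, both conditions say that $f=0$, so let $g\neq0$. Suppose that a class $\td$, invertible or not, satisfies \eqref{eq:hrr}. Replacing $E$ by $T^uE$ gives
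\[
(E\cdot f)(u)=(\varphi(T^u)\cdot h)(0),\qquad\text{where }h=\td\cdot\varphi(E)\cdot g.
\]
The $\varphi(T^u)$ span $\Q A_g$, so these numbers all vanish if and only if all Taylor coefficients of $h$ vanish. In other words,
\begin{equation}\label{eq:kernel}
E\cdot f=0\iff\td\cdot\varphi(E)\cdot g=0.
\end{equation}
When $\td$ is a unit, this says that $\Ann(f)=\ker(\varphi)$, which proves sufficiency.

Conversely, let $\Ann(f)=\ker(\varphi)$. Extend the well-defined functional $\varphi(E)\cdot g\mapsto(E\cdot f)(0)$ to a linear functional $\ell$ on $P(\Gamma)$. By \eqref{eq:moments} at $u=0$, the class $\td$ of $D_\ell$ satisfies \eqref{eq:hrr}. Some $\partial^\bk g$ is a non-zero constant, so we can choose $E$ with $\varphi(E)\cdot g=1$. Then $E\cdot f\neq0$, and \eqref{eq:kernel} gives $\ell(1)=D_\ell\cdot1\neq0$. As $\td-\ell(1)$ is nilpotent, $\td$ is a unit.
\end{proof}

\section{Structures on Riemann-Roch pairs}\label{sec:pairs}

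In the first two subsections, $(K_f,A_g)$ is a Riemann-Roch pair with $g$ homogeneous of degree $d$. Homogeneous operators of different orders send $g$ into different degrees. Hence $\Q A_g$ is graded, and $\deg_g$ vanishes outside degree $d$. We write $\ch_k(\xi)$ for the component of $\ch(\xi)$ of degree $k$.

\subsection{Multiplicative maps}
For $m\in\Z$, multiplication by $m^k$ in degree $k$ is a ring endomorphism $\psi^m$ of $\Q A_g$, and it sends $\exp(\partial_u)$ to $\exp(\partial_{mu})$. Transported by $\ch$, it becomes an endomorphism of $\Q K_f$ with $\psi^m(T^u)=T^{mu}$, which therefore preserves $K_f$. These are the \emph{Adams operations}.

\begin{proof}[Proof of Theorem~\ref{thm:operators}]
The prescribed values lie in the stated groups, because $\partial_u$ is nilpotent. So each rule defines a homomorphism on the free abelian group $\Sh(\Lambda)$. We have to see that its value at $E=\sum_in_iT^{u_i}$ depends only on the class $\xi\in K_f$ of $E$.

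Every series $a\in1+z\Q\llbracket z\rrbracket$ can be written as $a(z)=\exp(\sum_{k\ge1}b_kz^k)$. Since $\sum_in_i\partial_{u_i}^k=k!\,\ch_k(\xi)$, we have
\[
\prod_ia(\partial_{u_i})^{n_i}=\exp\Big(\sum_{k\ge1}k!\,b_k\,\ch_k(\xi)\Big)\quad\text{in }\Q A_g.
\]
Taking for $a$ the series $1+z$, $z/(1-e^{-z})$ and $e^z$ settles the claim for $c$, $\Td$ and $\ch\circ\det$. As $\ch$ is injective on $K_f$, it also settles it for $\det$. In the same way,
\[
\prod_i(1+T^{u_i}t)^{n_i}=\exp\Big(\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\psi^m(\xi)\,t^m\Big)\quad\text{in }(\Q K_f)\llbracket t\rrbracket
\]
settles it for $\lambda$.

With $\lambda(T^u)=1+T^ut$, the ring $\Sh(\Lambda)$ is the representation ring of a torus with its exterior powers, a standard example of a $\lambda$-ring (see \cite{Knu73}). The axioms of a $\lambda$-ring are identities, so they pass to the quotient $K_f$.
\end{proof}

\begin{remark}
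The target of $\Td$ has to be $\Q A_g^\times$, as in \cite[Definition 3.20]{DGM26}. For $g=x$ on $\Z$, the value $1+\partial/2$ does not lie in $A_g=\Z[\partial]/(\partial^2)$.
\end{remark}

\subsection{Serre duality}
As in \cite{DGM26}, the involution comes from the grading. The class $\omega$ can then be solved for in terms of $\td$.

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
Let $(-)^\vee$ be the Adams operation with $m=-1$ on both rings. It is an involution, it commutes with $\ch$, and $\deg_g(\alpha^\vee)=(-1)^d\deg_g(\alpha)$. For any $\omega,\xi\in\Q K_f$, Theorem~\ref{thm:main} therefore gives
\[
(-1)^d\chi_f(\omega\cdot\xi^\vee)=\deg_g\big((\td\cdot\ch(\omega))^\vee\cdot\ch(\xi)\big).
\]
By uniqueness of the Todd class, this equals $\chi_f(\xi)$ for all $\xi$ if and only if $(\td\cdot\ch(\omega))^\vee=\td$. The only solution is
\begin{equation}\label{eq:omega}
\omega=\ch^{-1}(\td^\vee/\td).
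\end{equation}
Now let $\td=\Td(\Omega^\vee)$ with $\Omega=\sum_in_iT^{u_i}$. The series $q(z)=z/(1-e^{-z})$ satisfies the familiar identity $q(z)/q(-z)=e^z$, so
\[
\td^\vee/\td=\prod_i\left(\frac{q(\partial_{u_i})}{q(-\partial_{u_i})}\right)^{n_i}=\prod_i\exp(\partial_{u_i})^{n_i}=\ch(\det(\Omega)).\qedhere
\]
\end{proof}

\subsection{Exceptional isomorphisms}
Isomorphisms of this kind were found for permutohedral varieties in \cite{BEST23} and for matroids in \cite{LLPP24}. The criterion reduces to Theorem~\ref{thm:main} through the classical rule for differences of factorials; compare \cite[\S3]{Sau16} and \cite[Lemma 3.38]{DGM26}. Here $f$ is any function and $g$ any polynomial on $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Let $\Psi$ be one of the two Pochhammer transforms, and let $\varphi\colon\Sh(\Lambda)\to\Z\llbracket\partial_1,\dots,\partial_n\rrbracket$ be the ring homomorphism given by the corresponding rule. The map $\Psi$ is injective, since it preserves the top homogeneous part of a polynomial. On monomials one checks that
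\[
(T^{e_i}-1)\circ\Poch^\downarrow=\Poch^\downarrow\circ\partial_i,\qquad(1-T^{-e_i})\circ\Poch^\uparrow=\Poch^\uparrow\circ\partial_i.
\]
Thus $E\circ\Psi=\Psi\circ\varphi(E)$ holds for $E=T^{e_i}$ in the first case and for $E=T^{-e_i}$ in the second. It passes to inverses, products and sums, and so holds for all $E\in\Sh(\Lambda)$. It follows that the kernel of the induced map $\Sh(\Lambda)\to A_g$ is the annihilator of $\Psi(g)$ in $\Sh(\Lambda)$.

This map is onto, since $\partial_i$ is the image of $T^{e_i}-1$, respectively of $1-T^{-e_i}$. Hence it induces an isomorphism $K_f\cong A_g$ if and only if $f$ and $\Psi(g)$ have the same annihilator in $\Sh(\Lambda)$, or equivalently in $\Sh_\Q(\Lambda)$. By the proof of Theorem~\ref{thm:main}, this means $f\sim\Psi(g)$.
\end{proof}

\section{Examples}\label{sec:examples}

We close by reading off two well-known Todd classes from \eqref{eq:todd}.

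\begin{example}
For the projective plane, $g=x^2/2$ and $f=(x+1)(x+2)/2$. Comparing coefficients of $u$ in $\ell((x+u)^2)=u^2+3u+2$ gives $\ell(1)=1$, $\ell(x)=3/2$ and $\ell(x^2)=2$. Thus $\td=1+\frac32\partial+\partial^2$, and \eqref{eq:omega} gives $\omega=T^{-3}$.
\end{example}

\begin{example}
For a full flag variety, $f$ is Weyl's dimension polynomial and $g$ is its top homogeneous part \cite[Example 3.2]{DGM26}. They are related by $f(u)=g(u+\rho)$, where $2\rho$ is the sum of the positive roots. So we may take for $\ell$ the evaluation at $\rho$. Then \eqref{eq:todd} becomes $\td=\exp(\partial_\rho)$, and \eqref{eq:omega} gives $\omega=T^{-2\rho}$.
\end{example}

\end{document}
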